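\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\M}{\mathcal M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ff}{\mathfrak f}
\newcommand{\bd}{{\boldsymbol d}}
\newcommand{\be}{{\boldsymbol e}}
\newcommand{\bj}{{\boldsymbol j}}
\newcommand{\pl}{{\rm pl}}
\newcommand{\sst}{{\rm ss}}
\newcommand{\st}{{\rm st}}
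\newcommand{\inv}{{\rm inv}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\fil}{{\rm fil}}
\newcommand{\pt}{{\rm pt}}
\newcommand{\eu}{{\rm eu}}
\newcommand{\CF}{{\rm CF}}
\newcommand{\CFi}{{\rm CF}^{\rm ind}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\PGL}{{\rm PGL}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fl}{Fl}

\title{Wall-Crossing in Ordinary Homology\\ for Quivers with Oriented Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gross, Joyce and Tanaka proved that a quiver without oriented cycles has classes $[\M^\sst_\bd(\tau)]_\inv$ in the rational homology of its moduli stack which extend the fundamental classes of proper moduli spaces of stable representations and satisfy a universal wall-crossing formula. We prove that such classes exist for every quiver. They lie in ordinary, non-equivariant homology, although the moduli spaces need not be proper. Exactly one system of such classes takes values in the Lie subalgebra generated by the point classes of the vertices, and we give it by a direct formula in Euler characteristics. We also classify all systems, and deduce that there is only one if and only if distinct oriented cycles of the quiver are disjoint. The existence statement is false for quivers with relations.
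\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

In the framework of Gross, Joyce and Tanaka \cite{GJT}, to count the $\tau$-semistable representations of a quiver $Q$ with dimension vector $\bd$ is to give a class $[\M^\sst_\bd(\tau)]_\inv$ in the rational homology of the moduli stack $\M^\pl_\bd$. The relevant homology groups form a Lie algebra $\fL$, which Joyce \cite{J5} constructed from a vertex algebra. The classes should have two properties:
\begin{itemize}
\item[(i)] If the moduli space is proper and has no strictly semistable points, the class is its fundamental class. In particular, an empty moduli space has class $0$.
\item[(ii)] When $\tau$ changes, the classes transform by Joyce's universal wall-crossing formula in $\fL$.
\end{itemize}
The main theorem of \cite{GJT}, Theorem~5.8, says that such classes exist and are unique if $Q$ has \emph{no oriented cycles}. This hypothesis makes the moduli spaces proper.

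The theory has since been extended to many other categories, with properness retained in some form. Joyce \cite[Section~6.4]{J6} treats quivers with relations and without oriented cycles. Bojko \cite{Boj} allows oriented cycles when the relations make the path algebra finite-dimensional, so that the moduli spaces remain projective. Karpov and Moreira \cite{KM} need no framing functors, but assume proper good moduli spaces. Non-proper moduli spaces are handled by choosing a torus action with proper fixed loci and working in a localized equivariant theory, as in Liu \cite{Liu} and Bojko--Kuhn--Liu--Thimm \cite{BKLT}. The resulting classes generally have poles in the equivariant parameters.

We show that for quivers neither properness nor a torus action is needed. Here is a summary of our results, which are stated in Section~\ref{s4} and proved in Section~\ref{s5}.
\begin{itemize}
\item[(a)] For \emph{every} quiver $Q$ there are classes in $\fL$ satisfying (i) and (ii). They are unique if required to lie in the Lie subalgebra $\fL^\circ$ generated by the point classes of the loop-free vertices. In the acyclic case this requirement holds automatically.
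\item[(b)] These classes are the images of Joyce's constructible functions $\epsilon^\bd(\tau)$ under a Lie algebra morphism. This gives a direct formula for them in Euler characteristics, valid also in the presence of strictly semistable objects.
\item[(c)] All solutions of (i) and (ii) are parametrized by a product $\prod_{\bd\in\Sigma}P_\bd$ of explicit subspaces $P_\bd\subseteq\fL_\bd$, indexed by certain dimension vectors of simple representations. The solution is unique if and only if distinct oriented cycles of $Q$ have no common vertex.
\item[(d)] The analogue of (a) fails for a quiver with two vertices and one relation.
\end{itemize}

The difficulty lies in the empty moduli spaces. Their vanishing, combined with wall-crossing, constrains the classes of the non-proper ones. For example, if $Q$ has two vertices, with $p$ edges in one direction and $q$ in the other, then (i) and (ii) force the line ${\rm Tot}\bigl(\mathcal O(-1)^{\oplus q}\to\bP^{p-1}\bigr)$ of Example~\ref{ex:pade} to carry $p/(p+q)$ times a generator of its homology group in $\fL$. This number is a coefficient of a Pad\'e approximant to the exponential function. For a general quiver there are infinitely many such constraints, and we must show that they are compatible.

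We use the acyclic case \cite[Theorem~5.8]{GJT} as an input. The main new step is a retraction of the Lie algebra of constructible functions on indecomposable representations onto a subalgebra generated by simple objects. It is modelled on the situation over finite fields, where Green's formula \cite{Gre} and the theorem of Sevenhant and Van den Bergh \cite{SV} give a retraction of the Hall algebra onto its composition subalgebra. Lie algebras of constructible functions go back to Schofield, Lusztig \cite{Lus} and Riedtmann \cite{Rie}. Euler characteristics of projectivized Ext groups appear in the versions of Green's formula in Xiao--Xu \cite{XX}, and in the Lie algebras of Xiao--Xu--Zhang \cite{XXZ}. We prove the identity we need directly.

\section{Background on quivers and Lie algebras}\label{s2}

Homology, Lie algebras and constructible functions have coefficients in $\Q$. Our results hold over any nonzero commutative $\Q$-algebra $R$, with the same proofs, after tensoring $\fL$ and its subspaces with $R$.

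\subsection{Moduli stacks and their Lie algebra}\label{s21}

\begin{dfn}
Let $Q=(Q_0,Q_1,h,t)$ be a finite quiver. An \emph{oriented cycle} is a subquiver formed by a closed directed path with no repeated vertex; loops are included. A quiver is \emph{strongly connected} if every vertex can be reached from every other by a directed path. Write $I\subseteq Q_0$ for the set of vertices without loops.

Dimension vectors are elements of $C=\N^{Q_0}\setminus\{0\}$, ordered componentwise. Write $\delta_v$ for the basis vectors, $|\bd|=\sum_v\bd(v)$, and $\supp\bd$ for the full subquiver on the vertices with $\bd(v)>0$. Put
\[
\chi_Q(\bd,\be)=\sum_{v\in Q_0}\bd(v)\be(v)-\sum_{a\in Q_1}\bd(t(a))\be(h(a)),\qquad
\chi(\bd,\be)=\chi_Q(\bd,\be)+\chi_Q(\be,\bd).
\]
For finite-dimensional complex representations $A$, $B$ of dimension vectors $\bd$, $\be$ we have $\chi_Q(\bd,\be)=\dim\Hom(A,B)-\dim\Ext^1(A,B)$.

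Let $R_\bd$ be the vector space of representations on the spaces $\C^{\bd(v)}$. Put $\GL_\bd=\prod_v\GL(\bd(v),\C)$ and $\PGL_\bd=\GL_\bd/\Gm$. The moduli stacks are $\M_\bd=[R_\bd/\GL_\bd]$ and $\M^\pl_\bd=[R_\bd/\PGL_\bd]$. Define
\[
\fL_\bd=H_{2-2\chi_Q(\bd,\bd)}\bigl(\M^\pl_\bd\bigr),\qquad \fL=\bigoplus_{\bd\in C}\fL_\bd .
\]
For $v\in I$ the stack $\M^\pl_{\delta_v}$ is a point, with class $\pt_v\in\fL_{\delta_v}$.
\end{dfn}

We recall the bracket on $\fL$ from \cite{J5} and \cite[Sections~2.3, 2.4 and~5.1]{GJT}, where $Q$ is arbitrary. The ring $H^*(\M_\bd)$ consists of the polynomials in the Chern roots $x_1,\dots,x_{|\bd|}$ of the tautological bundles which are symmetric in the roots at each vertex. Put $\nu_k=\delta_v$ if $x_k$ belongs to the vertex $v$. Let $D$ be the operator on $H_*(\M_\bd)$ dual to $\sum_k\partial/\partial x_k$. Then $H_*(\M^\pl_\bd)=H_*(\M_\bd)/DH_*(\M_\bd)$.

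For $u\in H_*(\M_\bd)$ and $w\in H_*(\M_\be)$, the zero mode $u_0w\in H_*(\M_{\bd+\be})$ of \cite[equation~(2.11) and Section~5.1]{GJT} is given in Chern roots by
\begin{equation}\label{eq:bracket}
\int_{u_0w}\gamma=(-1)^{\chi_Q(\bd,\be)}\int_{u\boxtimes w}\Res_z\,\gamma(x+z,x')\prod_{k,l}(z+x_k-x'_l)^{\chi(\nu_k,\nu'_l)} .
\end{equation}
Here $\Res_z$ is the coefficient of $z^{-1}$ after expanding in powers of $z^{-1}$. The operation $u_0w$ descends to a Lie bracket on $\fL$. Taking $u$ to be a point class gives, for $v\in I$ and $w\in H_*(\M_\be)$,
\begin{equation}\label{eq:point}
\int_{(\pt_v)_0w}\gamma=(-1)^{\chi_Q(\delta_v,\be)}\int_w\Res_z\,\gamma(z,x)\prod_k(z-x_k)^{\chi(\delta_v,\nu_k)} .
\end{equation}
We write $\fL^\circ\subseteq\fL$ for the Lie subalgebra generated by the $\pt_v$, $v\in I$.

\subsection{Generalized Kac--Moody algebras}\label{s22}

\begin{dfn}\label{def:gkm}
Let $J\subseteq C$ be a set of dimension vectors, with a chosen simple representation $S_j$ of dimension vector $j$ for each $j\in J$. Put $a_{jk}=\chi(j,k)$. Then
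\[
a_{jj}=2-2\dim\Ext^1(S_j,S_j),\qquad a_{jk}=-\dim\Ext^1(S_j,S_k)-\dim\Ext^1(S_k,S_j)\quad(j\ne k).
\]
Let $\fg_J$ be the Lie algebra generated by $e_j,f_j,h_j$ for $j\in J$, with relations $[h_j,h_k]=0$, $[h_j,e_k]=a_{jk}e_k$, $[h_j,f_k]=-a_{jk}f_k$, $[e_j,f_k]=\delta_{jk}h_j$, the Serre relations
\begin{equation}\label{eq:serre}
(\ad e_j)^{1-a_{jk}}e_k=0\quad\text{if $a_{jj}=2$, $k\ne j$},\qquad [e_j,e_k]=0\quad\text{if $a_{jk}=0$},
\end{equation}
and the same relations for the $f_j$. Let $\fn_J$ be the subalgebra generated by the $e_j$. It is graded by the \emph{multidegree} in the $e_j$, and the total degree is called the \emph{height}. It is also graded by $C$, with $e_j$ in degree $j$, and these graded pieces are finite-dimensional.

We regard $I$ as such a set $J$, by identifying $v$ with $\delta_v$.
\end{dfn}

The next theorem is due to Gabber--Kac and Borcherds; see \cite{Bor2} and \cite[Lemma~1.5 and Section~11.13]{Kac1}. Only finitely many $j$ occur in each degree, so $J$ may be infinite.

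\begin{thm}\label{thm:gk}
The relations \eqref{eq:serre} are defining relations for $\fn_J$. If $u\in\fn_J$ has $[f_j,u]=0$ for all $j\in J$, then $u=0$.
\end{thm}

The following description of $\fL^\circ$ is essentially known \cite[Remark~2.10(b)]{GJT}. We include a proof, as we need it for all quivers.

\begin{prop}\label{prop:rho}
There is a Lie algebra isomorphism $\rho\colon\fn_I\to\fL^\circ$ with $\rho(e_v)=\pt_v$.
\end{prop}

\begin{proof}
Let $v\ne w$ in $I$ and $m=-\chi(\delta_v,\delta_w)$. Then $\be=\delta_w+(m+1)\delta_v$ has $\chi_Q(\be,\be)=m+2>1$, so $\fL_\be=0$. Hence \eqref{eq:serre} holds for the $\pt_v$, and $\rho$ is well defined and surjective.

For injectivity, give $\Lambda=\Z^I\oplus\Z^I$ the bilinear form $\chi_\Lambda((\bd,\bd'),(\be,\be'))=\chi_Q(\bd,\be)+\sum_v\bd(v)\be'(v)$. Its symmetrization is even and nondegenerate. Let $V$ be the associated lattice vertex algebra with signs $(-1)^{\chi_\Lambda}$, as in \cite[Section~5.4]{Kac2}. Write $T$ for its translation operator, $b_{\lambda,r}$ for the Heisenberg modes, and $|\lambda\rangle$ for the highest weight vectors, and regard $\Z^I$ as the first summand of $\Lambda$. By Borcherds \cite{Bor1} there is a Lie algebra morphism $\kappa\colon\fg_I\to V/TV$ with $\kappa(e_v)=|\delta_v\rangle\ne0$ and $\kappa(f_v)=-|{-\delta_v}\rangle$. A nonzero homogeneous element of least height in $\fn_I\cap\ker\kappa$ would have height at least $2$ and commute with all $f_v$. So $\kappa$ is injective on $\fn_I$ by Theorem~\ref{thm:gk}.

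For $\bd$ supported on $I$, put $\Omega_\bd(x)=\exp\bigl(\sum_k\sum_{r\ge1}x_k^rb_{\nu_k,-r}/r\bigr)|\bd\rangle$. The definitions of $T$ and of the vertex operators give
\[
T\Omega_\bd=\sum_k\frac{\partial\Omega_\bd}{\partial x_k},\qquad
Y(|\delta_v\rangle,z)\Omega_\bd(x)=(-1)^{\chi_Q(\delta_v,\bd)}\prod_k(z-x_k)^{\chi(\delta_v,\nu_k)}\,\Omega_{\bd+\delta_v}(z,x).
\]
Thus $w\mapsto\int_w\Omega_\bd$ intertwines $D$ with $T$ and, by \eqref{eq:point}, $(\pt_v)_0$ with $|\delta_v\rangle_0$. It therefore induces a linear map $\fL^\circ\to V/TV$ whose composition with $\rho$ is $\kappa|_{\fn_I}$. So $\rho$ is injective.
\end{proof}

\section{Background on constructible functions and wall-crossing formulae}\label{s3}

\subsection{The Hall Lie algebra}\label{s31}

Write $\eu$ for the Euler characteristic of complex constructible sets. By Joyce \cite[Section~4.3]{J1} it extends to the \emph{na\"\i ve Euler characteristic} of constructible sets of $\C$-points of Artin stacks with affine stabilizers, which ignores the stabilizers. We write $\int\phi\,d\eu$ for the integral of a constructible function. Fubini's theorem holds for the map on $\C$-points induced by any morphism of such stacks. In particular, if an affine algebraic group $G$ acts on a variety $X$ and all orbits have Euler characteristic $1$, then an invariant function has the same integral over $X$ and over $[X/G]$.

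Let $\CF$ be the space of constructible functions on $\M=\coprod_{\bd\in\N^{Q_0}}\M_\bd$. It is an associative algebra with product
\[
(\phi*\psi)(E)=\int_{A\subseteq E}\phi(A)\,\psi(E/A)\,d\eu,
\]
the integral being over the variety of subrepresentations. The functions supported on nonzero indecomposable representations form a Lie subalgebra $\CFi$ under the commutator \cite[Theorem~4.9]{J2}. We shall use the symmetric pairing
\begin{equation}\label{eq:pairing}
(\phi,\psi)=\int_{\M}\phi\,\psi\,d\eu .
\end{equation}
In the situation of Definition~\ref{def:gkm}, write $s_j\in\CFi$ for the characteristic function of the point $[S_j]$.

\subsection{Stability conditions and wall-crossing}\label{s32}

\begin{dfn}
A \emph{weak stability condition} is a map $\tau$ from $C$ to a totally ordered set such that $\tau(\bd+\be)$ lies weakly between $\tau(\bd)$ and $\tau(\be)$ for all $\bd,\be$. A nonzero representation $E$ is \emph{$\tau$-semistable} if $\tau(A)\le\tau(E/A)$ for all subrepresentations $A\ne0,E$, and \emph{$\tau$-stable} if these inequalities are strict. We get open substacks $\M^\st_\bd(\tau)\subseteq\M^\sst_\bd(\tau)\subseteq\M^\pl_\bd$. Examples are the constant map $\tau_\tr$, and the \emph{slope functions} $\mu(\bd)=\sum_v\mu_v\bd(v)/|\bd|$ with $\mu_v\in\mathbb R$. For a slope function, $\M^\st_\bd(\mu)$ is a smooth variety of dimension $1-\chi_Q(\bd,\bd)$, or is empty \cite{Kin}.

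A family of elements $Z_\bd(\tau)$ of degree $\bd$ in a $C$-graded Lie algebra \emph{satisfies the wall-crossing formula} if for all $\bd$, $\tau$, $\tilde\tau$ we have
\begin{equation}\label{eq:wcf}
Z_\bd(\tilde\tau)=\sum_{\bd_1+\dots+\bd_n=\bd}\tilde U(\bd_1,\dots,\bd_n;\tau,\tilde\tau)\,[[\cdots[Z_{\bd_1}(\tau),Z_{\bd_2}(\tau)],\dots],Z_{\bd_n}(\tau)],
\end{equation}
with the universal rational coefficients of \cite[Theorem~5.4]{J4} and \cite[Definition~3.12 and Theorem~3.15]{GJT}.
\end{dfn}

We need only two facts about these coefficients, both immediate from their definition. Firstly, the term with $n=1$ in \eqref{eq:wcf} is $Z_\bd(\tau)$. Secondly, the case $\tilde\tau=\tau_\tr$ says that in the completed universal enveloping algebra
\begin{equation}\label{eq:hn}
\exp\sum_{\bd\in C}Z_\bd(\tau_\tr)=\prod_{s}\exp\sum_{\bd:\,\tau(\bd)=s}Z_\bd(\tau),
\end{equation}
where $s$ decreases from left to right.

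Let $1^\sst_\bd(\tau)\in\CF$ be the characteristic function of the $\tau$-semistable representations of dimension vector $\bd$. Following Joyce, put
\[
\epsilon^\bd(\tau)=\sum_{\substack{\bd_1+\dots+\bd_n=\bd\\ \tau(\bd_i)=\tau(\bd)\text{ for all }i}}\frac{(-1)^{n-1}}{n}\,1^\sst_{\bd_1}(\tau)*\dots*1^\sst_{\bd_n}(\tau).
\]
This function equals $1$ on stable representations. It vanishes on those which are not semistable, since an extension of semistables with the same value of $\tau$ is semistable. The next theorem is \cite[Theorem~7.8]{J3} and \cite[Theorems~5.2 and~5.4]{J4}. These apply to all weak stability conditions on any quiver, because representations have finite length and each $\M_\bd$ is of finite type.

\begin{thm}\label{thm:joyce}
The functions $\epsilon^\bd(\tau)$ lie in $\CFi$ and satisfy the wall-crossing formula.
\end{thm}

A slope function is \emph{increasing} if $\mu_{t(a)}<\mu_{h(a)}$ for all edges $a$. One exists if $Q$ has no oriented cycles, and all edge maps of its semistable representations vanish \cite[Proposition~5.6]{GJT}. We can now state \cite[Theorem~5.8]{GJT}.

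\begin{thm}\label{thm:gjt}
Suppose $Q$ has no oriented cycles. There are unique classes $Z_\bd(\tau)\in\fL_\bd$ satisfying the wall-crossing formula such that, for increasing $\mu$, we have $Z_{\delta_v}(\mu)=\pt_v$ and all other $Z_\bd(\mu)$ are zero. If $\mu$ is any slope function with $\M^\st_\bd(\mu)=\M^\sst_\bd(\mu)$, then $Z_\bd(\mu)$ is the pushforward of the fundamental class of this projective variety.
\end{thm}

\section{Invariants of arbitrary quivers}\label{s4}

From now on $Q$ is any quiver. Theorems~\ref{thm:A} and~\ref{thm:B} will be proved in Section~\ref{s5}.

\subsection{The canonical invariants}\label{s41}

\begin{dfn}\label{def:system}
A \emph{system of invariants} for $Q$ is a family of classes $Z_\bd(\tau)\in\fL_\bd$, for all $\bd\in C$ and all weak stability conditions $\tau$, such that:
\begin{itemize}
\item[(i)] If $\mu$ is a slope function and $\M^\st_\bd(\mu)=\M^\sst_\bd(\mu)$ is proper, possibly empty, then $Z_\bd(\mu)$ is the pushforward of its fundamental class to $\M^\pl_\bd$.
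\item[(ii)] The wall-crossing formula \eqref{eq:wcf} holds.
\end{itemize}
\end{dfn}

\begin{thm}\label{thm:A}
Let $Q$ be any quiver.
\begin{itemize}
\item[\rm(a)] There is a unique system of invariants with values in $\fL^\circ$. We call it the \emph{canonical system}, and write its classes as $[\M^\sst_\bd(\tau)]_\inv$.
\item[\rm(b)] There is a Lie algebra morphism $\CFi\to\fL$ which maps $\epsilon^\bd(\tau)$ to $[\M^\sst_\bd(\tau)]_\inv$ for all $\bd$ and $\tau$.
\item[\rm(c)] There is an injective Lie algebra morphism $\iota\colon\fL^\circ\to\CFi$ with $\iota(\pt_v)=s_v$. The form $B(u,w)=(\iota u,\iota w)$ is nondegenerate on each $\fL^\circ_\bd$, and $[\M^\sst_\bd(\tau)]_\inv$ is the unique element of $\fL^\circ_\bd$ with
\begin{equation}\label{eq:direct}
B\bigl([\M^\sst_\bd(\tau)]_\inv,u\bigr)=\int_{\M_\bd}\epsilon^\bd(\tau)\,\iota(u)\,d\eu\qquad\text{for all $u\in\fL^\circ_\bd$}.
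\end{equation}
\end{itemize}
\end{thm}

\begin{rem}
By (a), $\fL^\circ$ is also the Lie subalgebra generated by all the fundamental classes in Definition~\ref{def:system}(i). So it is the smallest Lie subalgebra in which a system could take values.

If $\M^\st_\bd(\mu)=\M^\sst_\bd(\mu)$, proper or not, then the right-hand side of \eqref{eq:direct} is the Euler characteristic of this variety weighted by $\iota(u)$. The weight is supported on nilpotent representations, which form a compact subset \cite{Kin}.

The canonical classes vanish if $\supp\bd$ contains a loop. Theorem~\ref{thm:B} describes all other possibilities, and shows that this vanishing is forced when the oriented cycles of $Q$ are disjoint.
\end{rem}

\subsection{Classification of all systems}\label{s42}

\begin{dfn}\label{def:sigma}
Let $\Sigma$ be the set of $\bd\in C$ such that $\supp\bd$ is strongly connected, $\chi_Q(\bd,\bd)<0$, and
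\begin{equation}\label{eq:ineq}
\chi_Q(\bd,\delta_v)\le0\quad\text{and}\quad\chi_Q(\delta_v,\bd)\le0\qquad\text{for all $v\in Q_0$}.
\end{equation}
For $\bd\in\Sigma$ put
\[
P_\bd=\bigl\{y\in\fL_\bd:(\ad\pt_v)^{1-\chi(\bd,\delta_v)}y=0\text{ for all }v\in I\bigr\},
\]
and for $\bd\notin\Sigma$ put $P_\bd=0$.
\end{dfn}

\begin{thm}\label{thm:B}
Let $Q$ be any quiver.
\begin{itemize}
\item[\rm(a)] There is a bijection $y\mapsto Z^y$ from $\prod_{\bd\in\Sigma}P_\bd$ to the set of systems of invariants, such that $Z^0$ is the canonical system and $Z^y_\bd(\tau)-y_\bd$ depends only on $\bd$, $\tau$ and the $y_\be$ with $\be<\bd$. Here $y_\bd=0$ for $\bd\notin\Sigma$. Moreover $P_\bd\cap\fL^\circ=0$ for all $\bd$.
\item[\rm(b)] There is only one system of invariants if and only if no two distinct oriented cycles of $Q$ have a common vertex.
\end{itemize}
\end{thm}

\subsection{Examples}\label{s43}

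\begin{ex}\label{ex:pade}
Let $Q$ have two vertices $v,w$, with $p\ge1$ edges $v\to w$ and $q\ge1$ edges $w\to v$. Take $\bd=\delta_v+\delta_w$ and $\mu_v>\mu_w$. Then $\M^\st_\bd(\mu)=\M^\sst_\bd(\mu)$ is the total space of $\mathcal O(-1)^{\oplus q}\to\bP^{p-1}$. The space $\fL_\bd$ is one-dimensional, and by \eqref{eq:point} the element $u=[\pt_w,\pt_v]$ has $\int_u(x_w-x_v)^{p+q-1}=(-1)^q$.

The function $\iota(u)$ is $1$ on the $\bP^{p-1}$ of nonsplit representations whose maps $w\to v$ vanish. It is $-1$ on the $\bP^{q-1}$ of nonsplit representations whose maps $v\to w$ vanish, and $0$ elsewhere. Only the first family is $\mu$-stable. So $B(u,u)=p+q$, and \eqref{eq:direct} gives
\begin{equation}\label{eq:pq}
[\M^\sst_\bd(\mu)]_\inv=\frac{p}{p+q}\,[\pt_w,\pt_v].
\end{equation}
Since $\fL_\bd\subseteq\fL^\circ$, Theorem~\ref{thm:B}(a) shows that \emph{every} system takes this value.

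More generally, put $X=\ad\pt_v$ and write $\sum_n[\M^\sst_{\delta_w+n\delta_v}(\mu)]_\inv$ as $F^+(X)\pt_w$ for $\mu_v>\mu_w$, and as $F^-(X)\pt_w$ for $\mu_v<\mu_w$. The moduli spaces are empty for $n>p$ and $n>q$ respectively, so we may take $\deg F^+\le p$ and $\deg F^-\le q$. Equation \eqref{eq:hn} gives $F^-\equiv e^XF^+$ modulo $X^{p+q+1}$. Thus $F^-/F^+$ is the Pad\'e approximant of $e^X$ of type $(q,p)$.
\end{ex}

\begin{rem}
Equation \eqref{eq:pq} shows that several features of the acyclic case cannot persist for any system.
\begin{itemize}
\item[(a)] The class need not be integral when stability and semistability agree. Nor need it come from the homology of $\M^\sst_\bd(\mu)$, which here vanishes in top degree.
\item[(b)] The compatibility with deleting edges in \cite[Theorem~5.11]{GJT} fails. For $p=q=1$, capping \eqref{eq:pq} with $x_v-x_w$ gives half a point, but deleting the edge $w\to v$ gives a moduli space which is a point.
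\item[(c)] The class need not be the constant term of a localized equivariant class. For $(p,q)=(1,2)$ the moduli space is $\mathbb A^2$. If $\Gm$ scales all edge maps with weight $\lambda$, the equivariant integral of $(x_w-x_v)^2$ is $\lambda^2/(2\lambda)^2=1/4$, whereas \eqref{eq:pq} gives $1/3$.
\end{itemize}
\end{rem}

\begin{ex}\label{ex:rel}
Theorem~\ref{thm:A}(a) does not extend to quivers with relations, with virtual classes as in \cite[Section~6.4]{J6} in place of fundamental classes. Take an edge $a\colon v\to w$, a loop $b$ at $w$, and the relation $ba=0$. Then $\M^\pl_{\delta_w}=\mathbb A^1$ has virtual dimension $1$, so its invariant lies in $H_2(\mathbb A^1)=0$. By \eqref{eq:wcf}, the invariant for $\bd=\delta_v+\delta_w$ is then independent of $\mu$. But $\M^\sst_\bd(\mu)$ is a reduced point of virtual dimension $0$ if $\mu_v>\mu_w$, and is empty if $\mu_v<\mu_w$. This contradicts (i).
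\end{ex}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{s5}

Section~\ref{s51} constructs a retraction $\CFi\to\fn_J$, and Section~\ref{s52} uses it to produce systems of invariants. Section~\ref{s53} controls the difference between two systems. The theorems are deduced in Sections~\ref{s54} and~\ref{s55}.

\subsection{A retraction of the Hall Lie algebra}\label{s51}

Fix $J$ and the $S_j$ as in Definition~\ref{def:gkm}. Let $\mathcal T$ be the free associative algebra on the $e_j$, let $\Delta$ be the coproduct for which they are primitive, and let $\ff\subset\mathcal T$ be the free Lie algebra. Define an algebra morphism $\iota\colon\mathcal T\to\CF$ by $\iota(e_j)=s_j$. Then $\iota(\ff)\subseteq\CFi$.

For a word $\bj=(j_1,\dots,j_n)$ put $e_\bj=e_{j_1}\cdots e_{j_n}$. Then $\iota(e_\bj)(E)=\eu(\Fl_\bj(E))$, where $\Fl_\bj(E)$ is the set of composition series $0=E_0\subset\dots\subset E_n=E$ with $E_k/E_{k-1}\cong S_{j_k}$.

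\begin{lem}\label{lem:serre}
The $s_j$ satisfy \eqref{eq:serre}. Hence $\iota$ induces a Lie algebra morphism $\fn_J\to\CFi$.
\end{lem}

\begin{proof}
If $j\ne k$ and $a_{jk}=0$, there are no nontrivial extensions between $S_j$ and $S_k$, so $[s_j,s_k]=0$.

Suppose $a_{jj}=2$ and $k\ne j$. As $\Ext^1(S_j,S_j)=0$, the function $s_j^{(r)}=s_j^{*r}/r!$ is the characteristic function of $[S_j^{\oplus r}]$, and
\[
\frac{(\ad s_j)^Ns_k}{N!}=\sum_{r=0}^N(-1)^{N-r}s_j^{(r)}*s_k*s_j^{(N-r)} .
\]
Suppose this is nonzero at $E$. Then $E$ has one composition factor $S_k$ and $N$ factors $S_j$. Let $G\subset E$ be the largest subobject which is a sum of copies of $S_j$. Let $L\subseteq E$ be the smallest subobject such that $E/L$ is such a sum. Then $\Hom(S_j,E/G)=0$ and $\Hom(L,S_j)=0$. Hence $L'=L\cap G$ is the unique maximal subobject of $L$, and $L/L'\cong S_k$. Let $m$ and $l$ be the lengths of $G$ and $L'$.

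The flags $E_1\subset E_2\subseteq E$ with factors $S_j^{\oplus r}$, $S_k$, $S_j^{\oplus(N-r)}$ are those in which $E_1$ has length $r$, $L'\subseteq E_1\subseteq G$, and $E_2=E_1+L$. They form a Grassmannian of Euler characteristic $\binom{m-l}{r-l}$. The alternating sum is nonzero only if $m=l$, that is, $G=L'$.

Now $\Hom(L,S_j)=0$ gives $l\le\dim\Ext^1(S_k,S_j)$. Also $E/G$ is an extension of $S_j^{\oplus(N-l)}$ by $S_k$ with $\Hom(S_j,E/G)=0$, so $N-l\le\dim\Ext^1(S_j,S_k)$. Therefore $N\le-a_{jk}$.
\end{proof}

\begin{dfn}\label{def:nabla}
For a word $\bj$ of length $n$ and $K\subseteq\{1,\dots,n\}$ with complement $K'$, write $\bj|K$ for the subword indexed by $K$. Put
\[
c_K=\sum_{k\in K,\ l\in K',\ k<l}\chi_Q(j_l,j_k),\qquad
\nabla e_\bj=\sum_K(c_{K'}-c_K)\,e_{\bj|K}\otimes e_{\bj|K'} .
\]
This defines a linear map $\nabla\colon\mathcal T\to\mathcal T\otimes\mathcal T$ with $\nabla e_j=0$.
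\end{dfn}

Splitting the sums $c_K$ for a concatenation of two words gives
\[
\nabla(uw)=\nabla u\,\Delta w+\Delta u\,\nabla w+\sum\bigl(\chi_Q(w_{(1)},u_{(2)})-\chi_Q(w_{(2)},u_{(1)})\bigr)\,u_{(1)}w_{(1)}\otimes u_{(2)}w_{(2)} .
\]
Here $\Delta u=\sum u_{(1)}\otimes u_{(2)}$ with homogeneous terms, and $\chi_Q$ is applied to their degrees in $\N^{Q_0}$. Elements of $\ff$ are primitive, so for homogeneous $u,w\in\ff$ we obtain
\begin{equation}\label{eq:cobracket}
\nabla[u,w]=[\Delta u,\nabla w]-[\Delta w,\nabla u]-\chi(u,w)\,(u\otimes w-w\otimes u).
\end{equation}
By induction on height, $\nabla(\ff)\subseteq\ff\otimes\ff$.

For $\theta\in\CF$ and representations $A,A'$, define
\[
\partial\theta(A,A')=\int_{[\xi]\in\bP\Ext^1(A',A)}\theta(E_\xi)\,d\eu,
\]
where $0\to A\to E_\xi\to A'\to0$ is the extension with class $\xi$.

\begin{lem}\label{lem:green}
For $u\in\ff$ and nonzero representations $A,A'$ we have
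\[
\partial(\iota u)(A,A')-\partial(\iota u)(A',A)=\bigl((\iota\otimes\iota)\nabla u\bigr)(A,A').
\]
\end{lem}

\begin{proof}
First fix a word $\bj$. Write $\alpha_a$, $\alpha'_a$ for the edge maps of $A$, $A'$. The complex
\[
C^0=\bigoplus_{v\in Q_0}\Hom(A'_v,A_v)\ \xrightarrow{\ \mathrm d\ }\ C^1=\bigoplus_{a\in Q_1}\Hom(A'_{t(a)},A_{h(a)}),\qquad \mathrm d\sigma=\alpha\sigma-\sigma\alpha',
\]
has kernel $\Hom(A',A)$ and cokernel $\Ext^1(A',A)$. Choose a complement $W\subseteq C^1$ to the image of $\mathrm d$. For $\xi\in W$, realize $E_\xi$ on the graded vector space $A\oplus A'$, with edge maps $\left(\begin{smallmatrix}\alpha&\xi\\0&\alpha'\end{smallmatrix}\right)$. Let $\mathcal X$ be the constructible set of pairs $(\xi,E_\bullet)$ with $\xi\in W$ and $E_\bullet\in\Fl_\bj(E_\xi)$. We compute its virtual Poincar\'e polynomial $\mathsf P(\mathcal X)$ in two ways. We normalize $\mathsf P$ to be a polynomial in $\bL^{1/2}$, where $\bL=\mathsf P(\mathbb A^1)$, whose value at $\bL^{1/2}=1$ is $\eu$.

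A point of $\mathcal X$ induces filtrations $A_k=E_k\cap A$ of $A$ and $A'_k=(E_k+A)/A$ of $A'$. As the $S_j$ are simple, exactly one of them jumps at each step. So we get a subset $K$, where $A_\bullet$ jumps, and a point of $\Fl_{\bj|K}(A)\times\Fl_{\bj|K'}(A')$. Fix these data, and let $C^\bullet_\fil\subseteq C^\bullet$ be the subcomplex of maps sending $A'_k$ into $A_k$ for all $k$. Then $\dim C^0_\fil-\dim C^1_\fil=c_K$.

The flags of graded subspaces of $A\oplus A'$ inducing $A_\bullet$ and $A'_\bullet$ are
\[
E_k=\{(m+\sigma m',m'):m\in A_k,\ m'\in A'_k\},
\]
for a unique $\sigma\in C^0/C^0_\fil$. Such a flag consists of subrepresentations of $E_\xi$ if and only if $\xi+\mathrm d\sigma\in C^1_\fil$. So the fibre of $\mathcal X$ over our data is the kernel of the linear map $W\oplus C^0/C^0_\fil\to C^1/C^1_\fil$ given by $(\xi,\sigma)\mapsto\xi+\mathrm d\sigma$. This map is surjective by the choice of $W$, so the kernel has dimension $\dim\Hom(A',A)-c_K$. These kernels form a vector bundle over each piece of a stratification of the base. Hence
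\[
\mathsf P(\mathcal X)=\sum_K\bL^{\dim\Hom(A',A)-c_K}\,\mathsf P(\Fl_{\bj|K}(A))\,\mathsf P(\Fl_{\bj|K'}(A')).
\]

On the other hand, the part of $\mathcal X$ with $\xi=0$ is $\Fl_\bj(A\oplus A')$. Rescaling $A$ identifies $E_\xi$ with $E_{\lambda\xi}$ for $\lambda\in\Gm$. So the rest of $\mathcal X$ is a principal $\Gm$-bundle over a constructible set $\overline{\mathcal X}$, which maps to $\bP W$ with fibres $\Fl_\bj(E_\xi)$. Thus
\[
\mathsf P(\mathcal X)=\mathsf P(\Fl_\bj(A\oplus A'))+(\bL-1)\,\mathsf P(\overline{\mathcal X}),\qquad \eu(\overline{\mathcal X})=\partial(\iota e_\bj)(A,A').
\]
Comparing the two formulae at $\bL^{1/2}=1$ gives $\iota e_\bj(A\oplus A')=\sum_K\iota e_{\bj|K}(A)\,\iota e_{\bj|K'}(A')$.

Now repeat the computation with $A$ and $A'$ exchanged, and subtract. The term $\mathsf P(\Fl_\bj(A\oplus A'))$ cancels. Dividing by $\bL-1$ and setting $\bL^{1/2}=1$ gives
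\begin{align*}
\partial(\iota e_\bj)(A,A')-\partial(\iota e_\bj)(A',A)={}&\bigl((\iota\otimes\iota)\nabla e_\bj\bigr)(A,A')\\
&+\bigl(\dim\Hom(A',A)-\dim\Hom(A,A')\bigr)\,\iota e_\bj(A\oplus A').
\end{align*}
By linearity this holds with any $u\in\ff$ in place of $e_\bj$. The last term then vanishes, as $\iota u\in\CFi$.
\end{proof}

\begin{lem}\label{lem:adjoint}
Let $\phi,\psi\in\CFi$ and $u\in\ff$, and write $\nabla u=\sum u'\otimes u''$ in $\ff\otimes\ff$. Then
\begin{equation}\label{eq:adjoint}
([\phi,\psi],\iota u)=\sum(\phi,\iota u')\,(\psi,\iota u'').
\end{equation}
\end{lem}

\begin{proof}
Put $\theta=\iota u$. We integrate $\phi(A)\theta(E)\psi(A')$ over the stack of short exact sequences $0\to A\to E\to A'\to0$ in two ways. The integrand vanishes unless $A$, $E$ and $A'$ are all indecomposable. The automorphism group of an indecomposable representation is the product of the scalars and a unipotent group, and orbits of unipotent groups are affine spaces.

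The points over $[E]$ are the $\Aut(E)$-orbits on the variety of subrepresentations of $E$. Scalars act trivially, so all orbits have Euler characteristic $1$. By Fubini's theorem the integral is $(\phi*\psi,\theta)$.

The points over $([A],[A'])$ are the orbits of $\Aut(A)\times\Aut(A')$ on $\Ext^1(A',A)$. The function $\theta$ vanishes on the split extension. The other orbits correspond bijectively to the orbits on $\bP\Ext^1(A',A)$, where again scalars act trivially. Hence
\[
(\phi*\psi,\theta)=\int_{\M\times\M}\phi(A)\,\psi(A')\,\partial\theta(A,A')\,d\eu .
\]
Subtract the same formula with $\phi$ and $\psi$ exchanged, and apply Lemma~\ref{lem:green}.
\end{proof}

\begin{prop}\label{prop:retract}
The form $B(u,w)=(\iota u,\iota w)$ is nondegenerate on each graded piece of $\fn_J$. The map $\Pi\colon\CFi\to\fn_J$ defined by
\[
B(\Pi\phi,u)=(\phi,\iota u)\qquad\text{for all $u\in\fn_J$}
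\]
is a morphism of $C$-graded Lie algebras, and $\Pi\circ\iota$ is the identity.
\end{prop}

\begin{proof}
By the Jordan--H\"older theorem, elements of different multidegrees have images under $\iota$ with disjoint supports, so they are $B$-orthogonal. Also $B(e_j,e_j)=1$. Let $e_j^*\colon\ff\to\Q$ take the coefficient of $e_j$, and put $r_j=(e_j^*\otimes{\rm id})\circ\nabla\colon\ff\to\ff$. Then \eqref{eq:adjoint} gives $B([e_j,w],u)=B(w,r_ju)$.

For homogeneous $w\in\ff$, equation \eqref{eq:cobracket} gives the first of the identities
\begin{align*}
r_j[e_k,w]&=[e_k,r_jw]-\delta_{jk}\,\chi(e_k,w)\,w+e_j^*(w)\,\chi(e_k,w)\,e_k,\\
[f_j,[e_k,w]]&=[e_k,[f_j,w]]-\delta_{jk}\,\chi(e_k,w)\,w,
\end{align*}
and the second holds in $\fg_J$. For $w=e_l$ we have $r_jw=0$ and $[e_k,[f_j,e_l]]=\delta_{jl}a_{kl}e_k$, so the right-hand sides agree. By induction, the image of $r_ju$ in $\fn_J$ is $[f_j,u]$ whenever $u$ has height at least~$2$.

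Suppose $u\in\fn_J$ is homogeneous, nonzero, and of least height in the radical of $B$. Its height is at least $2$, and $B(w,[f_j,u])=B([e_j,w],u)=0$ for all $w$ and $j$. So $[f_j,u]=0$ for all $j$, contradicting Theorem~\ref{thm:gk}. Hence $B$ is nondegenerate, $\Pi$ is well defined and graded, and $\Pi\circ\iota={\rm id}$.

Finally, for $\phi,\psi\in\CFi$ and $u\in\ff$, we apply \eqref{eq:adjoint} to the pairs $\phi,\psi$ and $\iota\Pi\phi,\iota\Pi\psi$:
\[
B(\Pi[\phi,\psi],u)=\sum(\phi,\iota u')(\psi,\iota u'')=\sum B(\Pi\phi,u')B(\Pi\psi,u'')=B([\Pi\phi,\Pi\psi],u).
\]
So $\Pi[\phi,\psi]=[\Pi\phi,\Pi\psi]$.
\end{proof}

\subsection{Constructing systems of invariants}\label{s52}

\begin{lem}\label{lem:sigma}
\begin{itemize}
\item[\rm(a)] Suppose $\bd\in C$ has strongly connected support and satisfies \eqref{eq:ineq}. Then either $\bd\in\Sigma$ and $\supp\bd$ is not an oriented cycle, or $\supp\bd$ is an oriented cycle on which $\bd$ is constant and $\chi_Q(\bd,\bd)=0$.
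\item[\rm(b)] If $\bd,\be\in\Sigma$ and $\chi(\bd,\be)=0$, then $\supp\bd$ and $\supp\be$ are disjoint and no edge joins them.
\end{itemize}
\end{lem}

\begin{proof}
(a) We have $\chi_Q(\bd,\bd)=\sum_v\bd(v)\chi_Q(\bd,\delta_v)\le0$. If equality holds, then $\bd(v)=\sum_{h(a)=v}\bd(t(a))$ for all $v$ in $\supp\bd$. So $\bd$ is nondecreasing along the edges of $\supp\bd$, and hence constant on it. Each vertex of $\supp\bd$ then receives exactly one of its edges, so $\supp\bd$ is an oriented cycle. Conversely, if $\supp\bd$ is an oriented cycle, then \eqref{eq:ineq} forces $\bd$ to be constant on it, and $\chi_Q(\bd,\bd)=0$.

(b) By \eqref{eq:ineq}, $\chi(\bd,\delta_v)=0$ for all $v$ in $\supp\be$. So a vertex of $\supp\be$ outside $\supp\bd$ is joined to $\supp\bd$ by no edge. As $\supp\be$ is connected, either the conclusion holds or $\supp\be\subseteq\supp\bd$. By symmetry, if the conclusion fails then the supports are equal. But then $\chi(\bd,\bd)=0$, a contradiction.
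\end{proof}

Le Bruyn and Procesi \cite[Theorem~4]{LP} prove that $\bd$ is the dimension vector of a simple representation if it satisfies \eqref{eq:ineq} and its support is strongly connected and not an oriented cycle. So we may fix a simple representation $S_\bd$ for each $\bd\in\Sigma$.

\begin{prop}\label{prop:exist}
Let $\Sigma'\subseteq\Sigma$, put $J=I\sqcup\Sigma'$, and let $y\in\prod_{\bd\in\Sigma'}P_\bd$. There is a Lie algebra morphism $\rho_y\colon\fn_J\to\fL$ with $\rho_y(e_v)=\pt_v$ for $v\in I$ and $\rho_y(e_\bd)=y_\bd$ for $\bd\in\Sigma'$. The classes
\[
Z^y_\bd(\tau)=\rho_y\circ\Pi\bigl(\epsilon^\bd(\tau)\bigr)
\]
form a system of invariants. Setting $y_\bd=0$ for $\bd\notin\Sigma'$, the difference $Z^y_\bd(\tau)-y_\bd$ depends on $y$ only through the $y_\be$ with $\be<\bd$.
\end{prop}

\begin{proof}
We check \eqref{eq:serre}. The indices with $a_{jj}=2$ are those in $I$. Relations between two indices in $I$ hold by Proposition~\ref{prop:rho}. Those between an index in $I$ and one in $\Sigma'$ hold by the definition of $P_\bd$. If $\bd,\be\in\Sigma'$ and $\chi(\bd,\be)=0$, then by Lemma~\ref{lem:sigma}(b) all the exponents $\chi(\nu_k,\nu'_l)$ in \eqref{eq:bracket} vanish. The residue is then zero, so $[y_\bd,y_\be]=0$. Thus $\rho_y$ exists.

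Definition~\ref{def:system}(ii) follows from Theorem~\ref{thm:joyce} and Proposition~\ref{prop:retract}. For (i), if $\M^\sst_\bd(\mu)$ is empty then $\epsilon^\bd(\mu)=0$, so $Z^y_\bd(\mu)=0$.

Suppose $\M^\st_\bd(\mu)=\M^\sst_\bd(\mu)$ is proper and nonempty. Then $Q'=\supp\bd$ has no oriented cycles. Otherwise the trace around a cycle would be a nonconstant invariant function on $R_\bd$. It would be nonconstant on the dense open set of stable points, and so give a nonconstant regular function on a proper irreducible variety.

Choose a slope function $\mu'$ which is increasing on $Q'$. The only indecomposable $\mu'$-semistable representations of $Q'$ are the $S_v$. So for $\be\le\bd$ we have $\epsilon^\be(\mu')=s_v$ if $\be=\delta_v$, and $\epsilon^\be(\mu')=0$ otherwise. As $\Pi(s_v)=e_v$, the classes $Z^y_\be(\mu')$ for $\be\le\bd$ agree with those of Theorem~\ref{thm:gjt} for $Q'$. The Lie algebra of $Q'$ is the part of $\fL$ in degrees supported on $Q'$. So by \eqref{eq:wcf}, $Z^y_\bd(\mu)$ is also the class of Theorem~\ref{thm:gjt} for $Q'$, which is the pushforward of the fundamental class. This proves (i).

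Finally, if $\bd\in\Sigma'$ then the coefficient of $e_\bd$ in $\Pi(\epsilon^\bd(\tau))$ is $(\epsilon^\bd(\tau),s_\bd)=\epsilon^\bd(\tau)(S_\bd)=1$, because simple representations are stable. Every other term of $\Pi(\epsilon^\bd(\tau))$, for any $\bd$, involves only the $e_v$ for $v\in I$ and the $e_\be$ with $\be<\bd$.
\end{proof}

\subsection{Comparing two systems}\label{s53}

The first lemma is a form of the classical normality of the Pad\'e table of the exponential function.

\begin{lem}\label{lem:pade}
Let $X$ be an endomorphism of a $\Q$-vector space and $p,q\ge0$. Let $Y_0,Y_1,\dots$ be vectors such that $Y_k=0$ for $k>p$, and
\[
\sum_{k=0}^n\frac{(-X)^{n-k}}{(n-k)!}\,Y_k=0\qquad\text{for all $n>q$}.
\]
Then $X^{p+q+1}Y_0=0$.
\end{lem}

\begin{proof}
Put $W_k=(-X)^{p+q+1-k}Y_k$ for $0\le k\le p$. For $n=q+1,\dots,q+p+1$, apply $n!\,(-X)^{p+q+1-n}$ to the $n$th equation. This gives
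\[
\sum_{k=0}^pn(n-1)\cdots(n-k+1)\,W_k=0 .
\]
The coefficients are the values of polynomials of degrees $0,\dots,p$ at $p+1$ distinct points, so they form an invertible matrix. Hence $W_0=0$.
\end{proof}

\begin{prop}\label{prop:compare}
Let $Z$, $Z'$ be systems of invariants and $\bd\in C$. Suppose $Z_\be(\tau)=Z'_\be(\tau)$ for all $\tau$ and all $\be<\bd$. Then $y=Z'_\bd(\tau)-Z_\bd(\tau)$ is independent of $\tau$ and lies in $P_\bd$.
\end{prop}

\begin{proof}
Independence of $\tau$ follows from \eqref{eq:wcf}. Assume $y\ne0$. By Definition~\ref{def:system}(i), $\M^\sst_\bd(\mu)$ is then nonempty for every slope function $\mu$.

\smallskip\noindent\emph{Step 1: $\supp\bd$ is strongly connected.}
Otherwise there is a nonempty proper set $U$ of vertices of $\supp\bd$ such that no edge of $\supp\bd$ leaves $U$. Every representation of dimension vector $\bd$ then has a subrepresentation given by its spaces at $U$. This destabilizes it for the slope function with $\mu_v=1$ on $U$ and $\mu_v=0$ elsewhere, a contradiction.

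\smallskip\noindent\emph{Step 2: the conditions at a vertex $v\in I$.}
Let $g=\exp\sum_\be Z_\be(\tau_\tr)$, and let $\mu^\pm$ be the slope functions with $\mu^\pm_v=\pm1$ and $\mu^\pm_w=0$ for $w\ne v$. The extreme value $\pm1$ of $\mu^\pm$ is attained only on multiples of $\delta_v$. We have $Z_{\delta_v}(\mu^\pm)=\pt_v$, and $\fL_{n\delta_v}=0$ for $n\ge2$. So \eqref{eq:hn} gives
\[
g=\exp(\pt_v)\,g_+=g_-\exp(\pt_v),
\]
where $g_\pm$ is the product of the remaining factors for $\mu^\pm$.

Let $E$ have dimension vector $\be\notin\N\delta_v$. If $E$ is $\mu^+$-semistable, it has no subobject $S_v$. So $E_v\to\bigoplus_{t(a)=v}E_{h(a)}$ is injective, and $\chi_Q(\delta_v,\be)\le0$. Dually, if $E$ is $\mu^-$-semistable, it has no quotient $S_v$, and $\chi_Q(\be,\delta_v)\le0$. The sets
\[
C_+=\{\be\in C:\chi_Q(\delta_v,\be)\le0\},\qquad C_-=\{\be\in C:\chi_Q(\be,\delta_v)\le0\}
\]
are closed under addition. So by Definition~\ref{def:system}(i) and the Baker--Campbell--Hausdorff formula, $\log g_\pm$ is supported in degrees $C_\pm$. The same holds for the elements $g'$, $g'_\pm$ defined from $Z'$.

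Put $Y=\log(g'g^{-1})\in\prod_\be\fL_\be$ and $X=\ad\pt_v$. Then $Y=\log(g'_-g_-^{-1})$ is supported in $C_-$, and $e^{-X}Y=\log(g'_+g_+^{-1})$ is supported in $C_+$. By hypothesis, the component $Y_\be$ is $0$ for $\be<\bd$, and $Y_\bd=y$. So the components of $Y$ and $e^{-X}Y$ in degree $\bd$ are both $y\ne0$. Hence
\[
p=-\chi_Q(\bd,\delta_v)\ge0\qquad\text{and}\qquad q=-\chi_Q(\delta_v,\bd)\ge0 .
\]
As $\chi_Q(\delta_v,\delta_v)=1$, we have $\bd+k\delta_v\notin C_-$ for $k>p$, and $\bd+n\delta_v\notin C_+$ for $n>q$. So Lemma~\ref{lem:pade} applies to the vectors $Y_{\bd+k\delta_v}$, and gives
\begin{equation}\label{eq:primitive}
(\ad\pt_v)^{1-\chi(\bd,\delta_v)}y=0 .
\end{equation}

\smallskip\noindent\emph{Step 3: $\bd\in\Sigma$.}
At a vertex with a loop, the inequalities \eqref{eq:ineq} hold for every dimension vector. So by Step~2 they hold at all vertices. By Lemma~\ref{lem:sigma}(a), it remains to exclude the case that $\supp\bd$ is an oriented cycle and $\bd$ is constant on it. In that case $\fL_\bd=H_2(\M^\pl_\bd)$. Its dual is the space of classes $\sum_w\lambda_w\eta_w$ with $\sum_w\lambda_w=0$, where $w$ runs over the cycle and $\eta_w$ is the sum of the Chern roots at $w$. For a loop this space is zero, contradicting $y\ne0$.

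For a longer cycle, each of its vertices $v$ lies in $I$ and has $\chi(\bd,\delta_v)=0$. So $[\pt_v,y]=0$ by \eqref{eq:primitive}. Taking $\gamma=1$ in \eqref{eq:point} shows that $y$ annihilates $\sum_w\chi(\delta_v,\delta_w)\eta_w$. The Cartan matrix of a cycle has corank $1$, so these classes span $H^2(\M^\pl_\bd)$. Again $y=0$, a contradiction.

Thus $\bd\in\Sigma$, and $y\in P_\bd$ by \eqref{eq:primitive}.
\end{proof}

\begin{lem}\label{lem:noprim}
We have $P_\bd\cap\fL^\circ=0$ for all $\bd$.
\end{lem}

\begin{proof}
Let $\bd\in\Sigma$. Using Proposition~\ref{prop:rho}, regard $y\in P_\bd\cap\fL^\circ$ as an element of $\fn_I$. Fix $v\in I$ and put $N=-\chi(\bd,\delta_v)\ge0$. The Kac--Moody algebra $\fg_I$ is a sum of finite-dimensional modules over the $\mathfrak{sl}_2$ spanned by $e_v,h_v,f_v$, and $y$ has weight $-N$. So $y=\sum_{k\ge0}(\ad e_v)^ky_k$, where $y_k$ is killed by $\ad f_v$ and has weight $-N-2k$.

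For $k\ge1$ we have $N+1+k\le N+2k$, so $(\ad e_v)^{N+1+k}y_k\ne0$ unless $y_k=0$. These vectors lie in different isotypic components, and $(\ad e_v)^{N+1}y=0$. Hence $y=y_0$, so $[f_v,y]=0$. As this holds for all $v\in I$, Theorem~\ref{thm:gk} gives $y=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{s54}

Proposition~\ref{prop:exist} with $\Sigma'=\varnothing$ gives a system $\rho\circ\Pi(\epsilon^\bd(\tau))$ with values in $\fL^\circ$. Suppose two systems with values in $\fL^\circ$ differ, and let $\bd$ be a minimal dimension vector in which they do. Their difference in degree $\bd$ lies in $P_\bd\cap\fL^\circ$ by Proposition~\ref{prop:compare}, so it vanishes by Lemma~\ref{lem:noprim}. This contradiction proves (a).

The morphism in (b) is $\rho\circ\Pi$. Part (c) is Proposition~\ref{prop:retract} for $J=I$, with $\fn_I$ identified with $\fL^\circ$ by Proposition~\ref{prop:rho}. \qed

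\subsection{Proof of Theorem \ref{thm:B}}\label{s55}

For (a), define $Z^y$ by Proposition~\ref{prop:exist} with $\Sigma'=\Sigma$. The dependence on $y$ is as stated, and this implies that $y\mapsto Z^y$ is injective. The system $Z^0$ takes values in $\fL^\circ$, so it is the canonical one. The last claim of (a) is Lemma~\ref{lem:noprim}.

For surjectivity, let $Z'$ be a system. We choose the $y_\bd$ by induction on $n=|\bd|$. Suppose the $y_\be$ with $|\be|<n$ have been chosen so that, with all other components of $y$ set to zero, $Z^y_\be=Z'_\be$ for $|\be|<n$. For $|\bd|=n$, Proposition~\ref{prop:compare} shows that $Z'_\bd(\tau)-Z^y_\bd(\tau)$ is an element of $P_\bd$ independent of $\tau$. Take this element as $y_\bd$. Then $Z^y_\bd=Z'_\bd$ for all $|\bd|\le n$. This proves (a).

For (b), suppose first that distinct oriented cycles of $Q$ are disjoint. Every edge of a strongly connected quiver lies on an oriented cycle. So each strongly connected full subquiver of $Q$ is an oriented cycle or a single vertex in $I$. The first cannot support an element of $\Sigma$, by Lemma~\ref{lem:sigma}(a), and nor can the second, by \eqref{eq:ineq}. Hence $\Sigma=\varnothing$, and the system is unique by (a).

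Conversely, suppose two distinct oriented cycles meet. The strongly connected component $Q'$ containing them has $b=|Q'_1|-|Q'_0|\ge1$. Let $\bd$ equal $3$ on $Q'$ and $0$ elsewhere. Every vertex of $Q'$ has an incoming and an outgoing edge in $Q'$, so \eqref{eq:ineq} holds. Also $\chi_Q(\bd,\bd)=-9b$. Thus $\bd\in\Sigma$, and by (a) it is enough to show that $P_\bd\ne0$.

The ring $H^*(B\PGL_3)$ is a polynomial ring on generators of degrees $4$ and $6$. So there is a nonzero class $y_0\in H_{2+18b}(B\PGL_3)$. Let $y\in\fL_\bd$ be its image under the diagonal embedding $\PGL_3\to\PGL_\bd$. Projection to any vertex of $Q'$ is left inverse to this embedding, so $y\ne0$. Lift $y_0$ to $\tilde y_0\in H_*(B\GL_3)$, and let $\tilde y\in H_*(\M_\bd)$ be the image of $\tilde y_0$.

Fix $v\in I$ and put $N=-\chi(\bd,\delta_v)\ge0$. On the diagonal, the Chern roots at every vertex of $Q'$ become the roots $\zeta_1,\zeta_2,\zeta_3$ of the tautological bundle on $B\GL_3$. So the product in \eqref{eq:point} restricts to $F(z)^{-1}$, where $F(z)=\prod_{i=1}^3(z-\zeta_i)^{N/3}$ is a monic polynomial of degree $N$. Iterating \eqref{eq:point} gives
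\[
\int_{((\pt_v)_0)^{N+1}\tilde y}\gamma=\pm\int_{\tilde y_0}\Res_{z_0}\cdots\Res_{z_N}\frac{\gamma(z_0,\dots,z_N,\zeta)\prod_{k<l}(z_k-z_l)^2}{F(z_0)\cdots F(z_N)} .
\]
Up to sign, $\prod_{k<l}(z_k-z_l)$ is the determinant with rows $(1,z_k,\dots,z_k^{N-1},F(z_k))$. Each term in its expansion is divisible by some $F(z_k)$. The corresponding term of the integrand is a polynomial in $z_k$, so its residue vanishes. Hence $(\ad\pt_v)^{N+1}y=0$ for all $v\in I$, and $0\ne y\in P_\bd$. \qed

\end{document}
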